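\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Failure of monotonicity and symmetry]{Failure of monotonicity and symmetry for nonnegative solutions to $-\Delta u=f(u)$ in half-spaces and strips when $N\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farina and Sciunzi proved that, if $f$ is locally Lipschitz and $f(0)<0$, every nonnegative solution to $-\Delta u=f(u)$ in a half-plane with zero boundary values is either one-dimensional and periodic, or positive and increasing. We show that this alternative fails in every dimension $N\ge3$, even for smooth convex $f$. Monotonicity also fails when $f(0)\ge0$, and so does symmetry in strips. In particular, there is a smooth convex $f\ge0$ with $f(0)=0$, $f\not\equiv0$, that admits a positive solution in the half-space. The examples come from a general theorem, which approximates supersolutions by exact solutions after changing $f$ only at large values.
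\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns classical solutions to
\begin{equation}\label{P}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
\quad u\ge0&\text{in }\Omega,\\
\quad u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $f$ is locally Lipschitz on $[0,\infty)$ and $\Omega$ is the half-space $\R^N_+=\{(x',y):y>0\}$ or a strip $\Sigma_H=\R^{N-1}\times(0,H)$. \emph{No bound on $u$ is imposed.}

We begin with the half-space. For $N=2$ and $f(0)<0$, Farina and Sciunzi \cite{FS1} proved that every solution satisfies the alternative
\begin{equation}\label{A}
u\text{ is one-dimensional and periodic,}\quad\text{or}\quad u>0\text{ and }\partial_yu>0 .
\end{equation}
It is natural to ask whether the restriction $N=2$ can be removed. It cannot. From a general result stated below we deduce

\begin{thm}\label{T1}
Let $N\ge3$ and $M>0$. There is a convex $f\in C^\infty([0,\infty))$, with $f(t)=t-1$ on $[0,M]$, for which \eqref{P} has a solution $u\in C^\infty(\overline{\R^N_+})$ that vanishes at an interior point and is not one-dimensional. For another such $f$ there is a positive solution that is neither monotone in $y$ nor one-dimensional.
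\end{thm}

Hence \eqref{A} holds for all locally Lipschitz $f$ with $f(0)<0$ \emph{if and only if $N=2$}. Since $f'\ge1$ in Theorem \ref{T1}, the classification in \cite{FS1} for $f'\ge c>0$ is also a purely planar fact. For $f(t)=t-1$ on all of $[0,\infty)$, by contrast, the only solution is $1-\cos y$ in every dimension (\cite{FS1,CEG}; see \cite[Theorem D]{BF}).

The sign of $f(0)$ plays no role, and no assumption on $f$ in a bounded range can restore monotonicity.

\begin{thm}\label{T2}
Let $N\ge3$, $M>0$ and $f_0\in C^\infty([0,M])$. Then $f_0$ has an extension $f\in C^\infty([0,\infty))$ for which \eqref{P} has a positive solution $u\in C^\infty(\overline{\R^N_+})$ that is not monotone in $y$. If $f_0\equiv0$, then $f$ can be taken nonnegative and convex.
\end{thm}

Whether every classical solution is monotone when $N\ge3$ is recorded as unknown by Li and Souplet \cite[Section 1.1]{LS}. Theorem \ref{T2} gives a negative answer. Moreover, Dupaigne, Sirakov and Souplet \cite{DSS} proved that for smooth convex $f\ge0$ with $f(0)=0$ and $f\not\equiv0$ there is no positive solution that is monotone or bounded on finite strips. Theorem \ref{T2} shows that their restriction on $u$ cannot be dropped. (Here $f\not\equiv0$, since nonnegative harmonic functions vanishing on $\partial\R^N_+$ are multiples of $y$.)

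In planar strips, positive solutions are symmetric \cite{FS1}, as Berestycki, Caffarelli and Nirenberg had asked in \cite{BCN1}. This also fails in higher dimensions.

\begin{thm}\label{T3}
Let $N\ge3$, $H,M>0$ and $f_0\in C^\infty([0,M])$. Then $f_0$ has an extension $f\in C^\infty([0,\infty))$ for which \eqref{P} has a positive solution $u\in C^\infty(\overline{\Sigma_H})$ that is not symmetric about $\{y=H/2\}$. If $f_0\equiv0$, then $f$ can be taken nonnegative and convex.
\end{thm}

\begin{rem}
In all three theorems we can arrange that $|f(t)|\le C(1+t^3\omega(t))$, for any prescribed $\omega\ge1$ tending to $+\infty$. For $N=3$ the growth can thus be well below the Sobolev exponent $5$. The function $f$ is constructed together with $u$, however, and we prove nothing about the pure power $f(t)=t^p$.
\end{rem}

We now state the general result. It suffices to work with $N=3$, since dummy variables can be added. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$.

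\begin{thm}\label{main}
Let $N=3$, let $\Omega$ be $\R^3_+$ or $\Sigma_H$, and let $P\in\Omega$. Let $f_0\in C^\infty([0,\infty))$ be affine for large $t$. Let $\bar u\in C^\infty(\overline\Omega)$ be bounded, vanish on $\partial\Omega$, and satisfy:
\begin{itemize}
\item[$(a)$] on each bounded subset of $\Omega$, $\bar u\ge c\,d(x)|x-P|^2$ for some $c>0$;
\item[$(b)$] $\bar g:=-\Delta\bar u-f_0(\bar u)$ is nonnegative, vanishes near $P$, and is positive at all points of $\overline\Omega$ outside a bounded set.
\end{itemize}
Let $M>0$, $\varepsilon\in(0,1)$, and let $\omega\ge1$ satisfy $\omega(t)\to\infty$ as $t\to\infty$. Then there are $f\in C^\infty([0,\infty))$ and a solution $u\in C^\infty(\overline\Omega)$ to \eqref{P} such that:
\begin{itemize}
\item[$(i)$] $f-f_0$ is convex, vanishes on $[0,M]$, and $0\le f-f_0\le t^3\omega(t)$;
\item[$(ii)$] $u\ge(1-\varepsilon)\bar u$, \ $u(P)=\bar u(P)$, \ and $\|u-\bar u\|_{L^1(\Omega)}\le\varepsilon$.
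\end{itemize}
\end{thm}

Let us describe the difficulty and the way around it. We want to replace the defect $\bar g$ by thin spikes of $u$, fed by a new part of $f$ at a very high level. A spike acts like a point mass, and it can exist only where the gradient of the remaining field vanishes. This balancing condition is the obstruction. We use two facts to move it to infinity.

First, the force on a point mass can be cancelled by horizontal line sources of arbitrarily small mass passing close to it. Second, a line source of fixed mass can be replaced by a chain of $n$ equal point masses, whose tension grows like $\log n$. Such a chain carries any bounded load with almost no deflection, so all its points can be balanced except those near its ends. The ends are then held by new lines lying farther out, and the process repeats. This needs horizontal lines that avoid a given ball, which are not available in the plane.

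Several of the tools are classical. Solutions made of balanced strings of spikes were built, for a fixed nonlinearity in the whole space, in \cite{Mal,AMPW}. Lemma \ref{corr} rests on the duality between Runge approximation and unique continuation \cite{Lax}. The profile in Lemma \ref{core} is that of the plasma problem, see \cite{FW}. The removal of a positive defect in stages is in the spirit of Nash \cite{Nash}.

As for earlier positive results, the planar theory is due to \cite{BCN2,DS,FS1,FS2}. For $N\ge3$, monotonicity is known under further hypotheses, such as a global Lipschitz condition on $f$ or boundedness of $u$ on finite strips. See \cite{BCN2,Fa} for $f(0)\ge0$, and \cite{CEG} for $f(0)<0$. For $f(t)/t$ having a finite nonnegative limit at $0$, Sciunzi and Vuono \cite{SV} only require $u$ to be bounded on the sets $\R^{N-2}\times\mathcal K$, with $\mathcal K$ compact in a vertical half-plane. Our solutions do not depend on $N-3$ of the variables, so their $N-2$ cannot be lowered to $N-3$.

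Section \ref{S2} contains three preliminary lemmas. Theorem \ref{main} is proved in Section \ref{S3}, and Theorems \ref{T1}--\ref{T3} in Section \ref{S4}.

\section{Preliminary results}\label{S2}

From now on $N=3$. For $\kappa\in\R$ set
\[
\Gamma(x)=\frac1{4\pi|x|},\qquad \Gamma_\kappa(x)=\frac{\cos(\sqrt\kappa\,|x|)}{4\pi|x|},\qquad K=\Gamma_\kappa-\Gamma .
\]
Then $\Gamma_\kappa$ is a real fundamental solution of $-\Delta-\kappa$. The kernel $K$ is even, locally Lipschitz, and smooth away from $0$.

Fix a smooth bounded domain $D$, a point $P\in D$, an open ball $O\subset D$, a compact set $Q\subset D$, and $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ near $Q$. Put
\[
X=W^{2,4}(D)\cap W_0^{1,4}(D)\subset C^{1,1/4}(\overline D).
\]
Let $\mathcal M$ be the set of signed measures on $Q$ with total variation at most a fixed constant. We give it the weak$^*$ topology, which is metrizable. For $\nu\in\mathcal M$ put $\psi_\nu=\chi\,(\Gamma_\kappa*\nu)$. The map $\nu\mapsto\psi_\nu$ is continuous into $L^2(D)$, because $z\mapsto\Gamma_\kappa(\cdot-z)$ is. Also $(-\Delta-\kappa)\psi_\nu=\nu+S_\nu$, and $\nu\mapsto S_\nu$ is continuous into $L^\infty(D)$, because $\nabla\chi=0$ near $Q$.

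The first lemma lets us change the source slightly and prescribe finitely many gradients, at the cost of a small error in $O$. It requires no nondegeneracy.

\begin{lem}[Small corrections]\label{corr}
Let $f\in C^\infty(\R)$ be such that $\tilde f(t)=f(t)-\kappa t$ has compactly supported derivative. Let $u:D\to\R$ be measurable, and let $p_1,\dots,p_k\in D\setminus\{P\}$ be distinct, $k\ge0$. There are a finite-dimensional space $Z\subset C_c^\infty(O)$ and a continuous map
\[
(\nu,h,b)\mapsto(w,c)\in X\times Z,
\]
defined near the origin of $\mathcal M\times L^4(D)\times(\R^3)^k$ and vanishing there, such that $v=\psi_\nu+w$ satisfies
\[
-\Delta v=f(u+v)-f(u)+\nu+h+c\quad\text{in }D,
\]
and $w(P)=0$, $\nabla w(P)=0$, $\nabla w(p_i)=b_i$.
\end{lem}

\begin{proof}
The equation reads
\[
(-\Delta-\kappa)w+S_\nu-\tilde f(u+\psi_\nu+w)+\tilde f(u)-h-c=0 .
\]
Since $\tilde f,\tilde f',\tilde f''$ are bounded and $X\subset L^\infty$, the left side is an $L^4$-valued continuous function of all the variables. It is differentiable in $(w,c)$, and the derivative is also continuous in all the variables. At the origin, the linearization of the whole system is
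\[
(w,c)\mapsto\big(-\Delta w-f'(u)w-c,\ w(P),\ \nabla w(P),\ (\nabla w(p_i))_i\big).
\]
Its restriction to $c=0$ is a Fredholm operator.

Consider a functional annihilating the image of $X\times C_c^\infty(O)$, and let $\phi\in L^{4/3}(D)$ be its first component. Then $\phi=0$ in $O$, and $-\Delta\phi=f'(u)\phi$ in the connected set $D\setminus\{P,p_1,\dots,p_k\}$. As $f'(u)$ is bounded, elliptic regularity and unique continuation give $\phi=0$. The other components then vanish too.

So the linearization maps $X\times Z$ onto the target for some finite-dimensional $Z$. We restrict it to a closed complement of its finite-dimensional kernel and apply the implicit function theorem, with parameters in a metric space.
\end{proof}

Next we consider chains of point masses. Fix a segment $S=x_0+[0,\ell]e$ with $|e|=1$, a mass $a>0$, and $\theta\in(0,1/4)$. For a large integer $n$ put $m=a/n$ and $J=\lfloor\theta n\rfloor$. Let $\mathcal E_n$ be the space of $n$-periodic sequences in $\R^3$ with zero mean, normed by
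\[
\|\sigma\|=\sum_{k\bmod n}|\hat\sigma(k)|_1,\qquad \hat\sigma(k)=\frac1n\sum_{s=0}^{n-1}\sigma_s\,\mathrm e^{-2\pi iks/n}.
\]
Here $|\cdot|_1$ is the sum of the moduli of the components, so $\max|\sigma_s|\le\|\sigma\|$. For $\|\sigma\|<1/2$ define points $x_s$, $s\in\mathbb Z$, and forces $F_s$ by
\begin{equation}\label{chain}
x_{s+1}-x_s=\frac\ell n(e+\sigma_s),\qquad F_s(\sigma)=m\sum_{0<|j|\le J}\nabla\Gamma(x_s-x_{s+j}).
\end{equation}
Note that $|x_s-x_0-s\ell e/n|\le\ell\|\sigma\|$ for $0\le s\le n$.

\begin{lem}[Chains under a bounded load]\label{taut}
Let $C_0>0$. There are $\delta_n\to0$ and, for large $n$, a continuous map
\[
T:\{(\sigma,E)\in\mathcal E_n^2:\ \|\sigma\|\le\delta_n,\ \max|E_s|\le C_0\}\to\{\sigma\in\mathcal E_n:\|\sigma\|\le\delta_n\}
\]
such that $T(\sigma,E)=\sigma$ implies $F_s(\sigma)+E_s=0$ for all $s$.
\end{lem}

\begin{proof}
Let $\mathcal N(z)=z/|z|^3$ and $(A_j\sigma)_s=\frac1j(\sigma_s+\dots+\sigma_{s+j-1})$. Then
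\[
F_s=\frac{an}{4\pi\ell^2}\sum_{j=1}^J\frac1{j^2}\Big[\mathcal N\big(e+(A_j\sigma)_s\big)-\mathcal N\big(e+(A_j\sigma)_{s-j}\big)\Big].
\]
In particular $F$ has zero mean. Write $\mathcal N(e+z)=e+\mathsf Bz+\mathcal R(z)$. The matrix $\mathsf B=I-3e\otimes e$ is invertible, and $\mathcal R(z)=\sum_{|\gamma|\ge2}c_\gamma z^\gamma$ converges absolutely near $0$.

Let $0<|k|\le n/2$ and $\vartheta=2\pi k/n$. The symbol of $A_j$ is $\alpha_j=\frac1j\sum_{l=0}^{j-1}\mathrm e^{il\vartheta}$, and $1-\mathrm e^{-ij\vartheta}=j(1-\mathrm e^{-i\vartheta})\bar\alpha_j$. Hence
\[
\hat F(k)=\frac{an(1-\mathrm e^{-i\vartheta})}{4\pi\ell^2}\Big[\Pi(k)\,\mathsf B\hat\sigma(k)+\sum_{j=1}^J\frac{\bar\alpha_j}j\,\widehat{\mathcal R(A_j\sigma)}(k)\Big],
\]
where $\Pi(k)=\sum_{j=1}^J|\alpha_j|^2/j$. We therefore define the real sequence $T=T(\sigma,E)$ by $\hat T(0)=0$ and
\[
\hat T(k)=-\frac{\mathsf B^{-1}}{\Pi(k)}\Big[\sum_{j=1}^J\frac{\bar\alpha_j}j\,\widehat{\mathcal R(A_j\sigma)}(k)+\frac{4\pi\ell^2\hat E(k)}{an(1-\mathrm e^{-i\vartheta})}\Big].
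\]
Its fixed points satisfy $F+E=0$. It remains to estimate $\|T\|$.

Since $|\alpha_j|=|\sin(j\vartheta/2)|/(j|\sin(\vartheta/2)|)$, we have $|\alpha_j|\le\min\{1,\pi/(j|\vartheta|)\}$, and $|\alpha_j|\ge2/\pi$ when $j|\vartheta|\le\pi$. Thus
\begin{equation}\label{symbol}
\Pi(k)\ge\frac4{\pi^2}L_n(k),\qquad \sum_{j=1}^J\frac{|\alpha_j|}j\le L_n(k)+2\le3L_n(k),
\end{equation}
where $L_n(k)=\sum_{1\le j\le\min\{J,\,n/(2|k|)\}}1/j\ge1$.

Put $\mathsf s(k)=|\hat\sigma(k)|_1$. As $|\alpha_j|\le1$, for every $j$ we have
\[
\big|\widehat{\mathcal R(A_j\sigma)}(k)\big|_1\le\sum_{|\gamma|\ge2}|c_\gamma|_1\,\mathsf s^{*|\gamma|}(k),
\]
with convolution powers taken on $\mathbb Z/n\mathbb Z$. The right side does not depend on $j$. Its sum over $k$ is at most $C\|\sigma\|^2$ when $\|\sigma\|$ is small.

Now use \eqref{symbol}, the bound $n|1-\mathrm e^{-i\vartheta}|\ge4|k|$, Cauchy--Schwarz and Parseval. With $C$ independent of $n$, we obtain
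\[
\|T(\sigma,E)\|\le C\|\sigma\|^2+CC_0\,\epsilon_n,\qquad \epsilon_n^2=\sum_{0<|k|\le n/2}\frac1{k^2L_n(k)^2}.
\]
For each fixed $k$, $L_n(k)\to\infty$. Hence $\epsilon_n\to0$ by dominated convergence, and $\delta_n=2CC_0\epsilon_n$ works for large $n$.
\end{proof}

The last lemma provides the spikes. Let $\B=\{\xi\in\R^3:|\xi|<8\}$.

\begin{lem}[The profile of a spike]\label{core}
There is a convex $\beta\in C^\infty(\R)$, zero on $(-\infty,3/4]$, affine on $[2,\infty)$, and with $0\le\beta(t)\le2t^3$ for $t\ge0$, that has the following property. There is a continuous map $\varphi\mapsto(W,q)\in C(\overline\B)\times\R^3$, defined near $0$ in $C(\overline\B)$, such that
\begin{equation}\label{inner}
W=\Gamma*(\one_\B\,\beta(W))+\varphi-q\cdot\xi\quad\text{in }\overline\B .
\end{equation}
Moreover $\int_\B\beta(W)>0$, $W<1/2$ for $7\le|\xi|\le8$, and $\Gamma*(\one_\B\beta(W))<1/2$ outside $\B$.
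\end{lem}

\begin{proof}
Let $U=1+\sin|\xi|/|\xi|$ for $|\xi|\le\pi$ and $U=\pi/|\xi|$ for $|\xi|\ge\pi$. Then $U=\Gamma*(U-1)_+$, and $\B_0:=\{U>1\}=\{|\xi|<\pi\}$. We claim that
\[
\mathcal L(V,q)=\Big(V-\Gamma*(\one_{\B_0}V)+q\cdot\xi,\ \int_{\B_0}V\xi\,d\xi\Big)
\]
is an isomorphism of $C(\overline\B)\times\R^3$. It is a compact perturbation of the identity, so we only check injectivity.

Suppose $\mathcal L(V,q)=0$. We have
\[
\partial_jU=\Gamma*(\one_{\B_0}\partial_jU),\qquad \int_{\B_0}\xi_i\,\partial_jU=-\delta_{ij}\int(U-1)_+ .
\]
Testing with $\one_{\B_0}\partial_jU$ gives $q=0$. Hence $V$ extends to a decaying solution of $-\Delta V=\one_{\B_0}V$ in $\R^3$. A spherical harmonic mode of degree $l$ has radial part proportional to the spherical Bessel function $j_l(r)$ for $r<\pi$, and to $r^{-l-1}$ for $r>\pi$. A nonzero mode is $C^1$ only if
\[
0=j_l'(\pi)+\tfrac{l+1}\pi j_l(\pi)=j_{l-1}(\pi),\qquad\text{where } j_{-1}(r)=\tfrac{\cos r}r .
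\]
The first positive zero of $j_0$ is $\pi$, and that of $j_l$ increases with $l$. So $l=1$, and $V$ is a combination of the $\partial_jU$. The second component of $\mathcal L$ now gives $V=0$.

For $0<\eta<1/4$, let $\beta_\eta$ be the mollification of $(t-1)_+$ by an even nonnegative kernel supported in $[-\eta,\eta]$. It has the properties listed for $\beta$. To obtain \eqref{inner} we solve
\[
(W-U,q)=\mathcal L^{-1}\big(\varphi+\Gamma*(\one_\B\,\mathcal Q(W)),\,0\big),
\]
where $\mathcal Q(W)=\beta_\eta(W)-(U-1)_+-\one_{\B_0}(W-U)$. We have $|\mathcal Q(U)|\le\eta$. If $W,W'$ are within $\delta$ of $U$, then
\[
|\mathcal Q(W)-\mathcal Q(W')|\le|W-W'|\,\one_{\{|U-1|\le\delta+\eta\}} .
\]
The measure of the last set tends to $0$ with $\delta+\eta$, and convolution with $\Gamma$ is bounded from $L^2(\B)$ to $C(\overline\B)$. So for small $\delta$, and for $\eta$ and $\|\varphi\|_\infty$ much smaller than $\delta$, the right side is a contraction of the ball of radius $\delta$. Fix such an $\eta$ and let $\beta=\beta_\eta$. The final assertions follow for small $\delta$ from $U(0)=2$, $\pi/7<1/2$, and the maximum principle outside $\B$.
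\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

We may assume $M>\sup\bar u$. Let $B_R$ be the open ball of radius $R$ centered at $P$, and let $\mathcal H^1_S$ be length measure on a segment $S$.

An \emph{$R$-segment} is a closed horizontal segment in $\Omega\setminus\overline{B_{R/4}}$ whose endpoints lie outside $\overline{B_R}$. An \emph{$R$-tube} is a function $\rho*\mathcal H^1_S$, where $0\le\rho\in C_c^\infty(\R^3)$ and $S+z$ is an $R$-segment for every $z\in\operatorname{supp}\rho$.

\begin{definition}
A pair $(f,u)$ is \emph{$R$-admissible} if:
\begin{itemize}
\item $f\in C^\infty([0,\infty))$ is affine for large $t$ and equals $f_0$ on $[0,M]$;
\item $u\in W^{2,4}_{loc}(\overline\Omega)$ vanishes on $\partial\Omega$, equals $\bar u$ outside a bounded set, and $u\ge c\bar u$ for some $c>0$;
\item $-\Delta u=f(u)+\tau+\gamma$, where $\tau$ is a finite sum of $R$-tubes, $0\le\gamma\in L^\infty_{loc}(\overline\Omega)$, and $\gamma=0$ in $\Omega\cap B_R$.
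\end{itemize}
\end{definition}

In particular $-\Delta u=f(u)$ in $\Omega\cap B_{R/4}$. The next result doubles $R$.

\begin{prop}\label{step}
Let $(f,u)$ be $R$-admissible, and let $\varepsilon>0$ and $L\ge M$. There is a $2R$-admissible pair $(f^*,u^*)$ such that:
\begin{itemize}
\item[$(i)$] $f^*-f$ is convex, vanishes on $[0,L]$, and $0\le f^*-f\le\varepsilon t^3\omega(t)$;
\item[$(ii)$] $u^*\ge u-\varepsilon\bar u$ and $u^*(P)=u(P)$;
\item[$(iii)$] $\|u^*-u\|_{L^1(\Omega)}+\|u^*-u\|_{L^\infty(\Omega\cap B_{R/8})}\le\varepsilon$.
\end{itemize}
\end{prop}

\begin{proof}
We may decrease $\varepsilon$ so that $u\ge2\varepsilon\bar u$. Let $\kappa$ be the slope of $f$ at $+\infty$, and extend $f$ to $\R$ as required in Lemma \ref{corr}. The extension is immaterial, since $u^*$ will be nonnegative. Set
\[
\mu=\tau+\gamma\one_{B_{2R}},\qquad \gamma_1=\gamma\one_{\Omega\setminus B_{2R}} .
\]
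Choose $R_1>2R$ so that $\operatorname{supp}\mu\subset B_{R_1}$, and so that $u=\bar u$ and $\bar g>0$ in $\overline\Omega\setminus B_{R_1}$. Then $\gamma_1=\bar g$ outside $B_{R_1}$. Fix a smooth bounded domain $D$, a ball $O$ and a cutoff $0\le\zeta\le1$ with
\begin{gather*}
\Omega\cap B_{8R_1}\subset D\subset\Omega,\qquad O\subset\Omega\cap(B_{6R_1}\setminus\overline{B_{5R_1}}),\\
\zeta\in C_c^\infty(B_{7R_1}),\qquad \zeta=1\text{ on }B_{6R_1}.
\end{gather*}

We apply Lemma \ref{corr} three times, obtaining corrections $(w_j,c_j)$, $j=1,2,3$. Each time the data can be placed in an arbitrarily small neighborhood of the origin, chosen after the preceding steps are complete. Step 5 specifies the smallness needed.

\emph{Step 1. Removing the source near the boundary.}
Apply Lemma \ref{corr} at $u$, with $k=0$, $\nu=0$ and $h=-\mu\one_{\{d<\eta\}}$. Take $\eta>0$ small, and in particular so that $\tau=0$ on $\{d<\eta\}$. Then $u_1=u+w_1$ satisfies
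\[
-\Delta u_1=f(u_1)+\mu_1+\gamma_1+c_1\quad\text{in }D,\qquad \mu_1=\mu\one_{\{d\ge\eta\}} .
\]
If $\mu_1=0$, we go directly to Step 5, with $f^*=f$, $u_3=u_1$ and $\tau^*=0$. Otherwise set
\[
Q=\{x\in\Omega:\ d(x)\ge\eta/2,\ R/4\le|x-P|\le4R_1\},\qquad Q'=B_{R_1}\cap\operatorname{int}Q .
\]
Thus $\operatorname{supp}\mu_1\subset Q'$. Take $\chi$ supported in $\Omega\cap(B_{5R_1}\setminus\overline{B_{R/8}})$, and take $4\int\mu_1+4$ as the bound in the definition of $\mathcal M$.

\emph{Step 2. Replacing the source by chains.}
The measure $\mu_1$ is a superposition of length measures of $R$-segments in $Q'$ and of Dirac masses at points of $Q'\setminus\overline{B_R}$. Each such Dirac mass is a limit of normalized length measures of short $R$-segments. Hence $\mu_1$ can be approximated weakly$^*$, as closely as we wish, by a measure
\[
\mu_2=a\sum_{S\in\mathcal S}\frac{\mathcal H^1_S}{|S|}
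\]
of mass at most $\int\mu_1+1$. Here $a>0$ and $\mathcal S$ is a finite family of $R$-segments in $Q'$. Equal weights are obtained by repeating segments, and small vertical translations then make their heights pairwise distinct.

Fix $\mu_2$. Choose $\theta\in(0,1/4)$ so that all points of each $S$ within $2\theta|S|$ of an endpoint lie outside $\overline{B_R}$. For each $S$, take a small $\sigma^S\in\mathcal E_n$ and the points $x^S_0,\dots,x^S_{n-1}$ of \eqref{chain}. Call $x^S_s$ \emph{central} if $J\le s\le n-1-J$. For large $n$ and small $\|\sigma^S\|$, these points are distinct, they lie in $Q'$, and the non-central ones lie outside $\overline{B_R}$. List all of them as $p_1,\dots,p_k$, and put
\[
m=a/n,\qquad \nu_2=m\sum_i\delta_{p_i}-\mu_1 .
\]
As $n\to\infty$ and $\max_S\|\sigma^S\|\to0$, we have $\nu_2\to\mu_2-\mu_1$. So Lemma \ref{corr} applies at $u_1$, with $h=0$ and no prescribed gradients except at $P$. It gives $u_2=u_1+\psi_{\nu_2}+w_2$ with
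\[
-\Delta u_2=f(u_2)+m\sum_i\delta_{p_i}+\gamma_1+c_1+c_2 .
\]
Near $Q$,
\begin{equation}\label{u2}
u_2=m\sum_i\Gamma_\kappa(\cdot-p_i)+\big(u_1-\Gamma_\kappa*\mu_1+w_2\big),
\end{equation}
and the bracket is bounded in $C^{1,1/4}$ independently of $n$ and the $\sigma^S$. The force on a point $p=p_i$ is
\[
G(p)=\nabla\big(u_2-m\Gamma_\kappa(\cdot-p)\big)(p).
\]

For a central point put $E^S_s=G(x^S_s)-F_s(\sigma^S)$. This is the sum of four contributions:
\begin{itemize}
\item the gradient of the bracket in \eqref{u2};
\item the terms $m\nabla K(x^S_s-p_i)$ with $p_i\ne x^S_s$;
\item the Newtonian forces of the other chains, which stay at a fixed positive distance;
\item the Newtonian forces of the points $x^S_{s+j}$ with $|j|>J$, which are at distance at least $\theta|S|/2$.
\end{itemize}
The total mass $km$ is bounded, so all four are bounded independently of $n$ and the $\sigma^S$. For the $2J\ge\theta n$ non-central indices, let $E^S_s$ be the common value that makes the mean of $E^S$ zero. Then $E^S\in\mathcal E_n$ depends continuously on $(\sigma^{S'})_{S'\in\mathcal S}$, and $\max|E^S_s|\le C_0$ with $C_0$ independent of $n$.

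For large $n$, Lemma \ref{taut} and Brouwer's theorem give a fixed point of $(\sigma^S)_S\mapsto(T(\sigma^S,E^S))_S$. At this fixed point $G$ vanishes at all central points. Consequently
\begin{equation}\label{free}
G(p_i)=0\quad\text{whenever }p_i\in\overline{B_R}.
\end{equation}
From now on $m$, the points $p_i$ and $u_2$ are fixed. We shall apply Lemma \ref{corr} at $u_2$ with these points and $h=0$. Fix $\delta>0$ and a neighborhood $\mathcal V$ of $0$ in $\mathcal M$ so that the lemma applies, with corrections as small as desired, whenever $\nu\in\mathcal V$ and $|b_i|\le\delta$ for all $i$.

\emph{Step 3. Cancelling the remaining forces by tubes.}
We claim that there is a finite sum $\tau^*$ of $2R$-tubes, supported in $Q$ and of arbitrarily small mass, such that
\begin{equation}\label{hold}
\big|G(p_i)+\nabla(\Gamma_\kappa*\tau^*)(p_i)\big|\le\delta/2\qquad\text{for all }i.
\end{equation}
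Let $G(p_i)\ne0$. By \eqref{free}, $p_i\notin\overline{B_R}$. The horizontal unit vectors $e$ for which $p_i+\R e$ misses $\overline{B_{R/2}}$ form an open set. It is nonempty, since it contains a vector orthogonal to $p_i-P$. Choose two nonparallel vectors $e',e''$ in it whose lines also miss all the other $p_j$. Write
\[
-G(p_i)=Y'+Y'',\qquad Y'\perp e',\quad Y''\perp e''.
\]
For each of these two pairs $(Y,e)$ with $Y\neq0$, and for small $t>0$, set
\[
S_t=p_i+t\,Y/|Y|+[-2R_1,2R_1]\,e,\qquad \tau_t=2\pi t|Y|\;\rho_t*\mathcal H^1_{S_t},
\]
where $\rho_t$ is a radial mollifier of radius $t/2$. For small $t$ this is a $2R$-tube supported in $Q$, of mass $O(t)$. By the mean value property,
\[
\nabla(\Gamma*\tau_t)(p_i)=\frac{t^2Y}2\int_{-2R_1}^{2R_1}\frac{ds}{(t^2+s^2)^{3/2}}\longrightarrow Y\qquad(t\to0).
\]
The quantities $\nabla(K*\tau_t)(p_i)$ and $\nabla(\Gamma_\kappa*\tau_t)(p_j)$, $j\ne i$, are $O(t)$. Summing over all pairs and all $i$ proves the claim. Fix $\tau^*$ so that it also lies in the interior of $\mathcal V$.

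\emph{Step 4. Replacing the point masses by spikes.}
Let $m_0=\int_\B\beta(W)$ for the solution of \eqref{inner} with $\varphi=0$. For a large $\Lambda$ put
\begin{equation}\label{fstar}
r=\frac m{m_0\Lambda},\qquad f^*(t)=f(t)+\frac\Lambda{r^2}\,\beta\Big(\frac t\Lambda\Big).
\end{equation}
The added term is convex, vanishes for $t\le3\Lambda/4$, and is at most $2(m_0/m)^2t^3$. So $(i)$ holds for large $\Lambda$, and $f^*$ is affine for large $t$.

Consider the closed convex set
\[
\mathcal C=\big\{(\varphi_i,b_i)_{i=1}^k\in(C(\overline\B)\times\R^3)^k:\ \|\varphi_i\|_\infty\le\Lambda^{-1/2},\ |b_i|\le\delta\big\}.
\]
Given an element of $\mathcal C$, let $(W_i,q_i)$ correspond to $\varphi_i$ in Lemma \ref{core}. Define
\[
h_i(p_i+r\xi)=\frac\Lambda{r^2}\,\one_\B(\xi)\,\beta(W_i(\xi)),\qquad \nu_3=\tau^*+\sum_i(h_i-m\delta_{p_i}).
\]
Then $\int h_i=(m/m_0)\int_\B\beta(W_i)\to m$ as $\Lambda\to\infty$, uniformly on $\mathcal C$. So $\nu_3\in\mathcal V$ for large $\Lambda$. Lemma \ref{corr} gives $u_3=u_2+\psi_{\nu_3}+w_3$, with $\nabla w_3(p_i)=b_i$ and
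\begin{equation}\label{u3}
-\Delta u_3=f(u_3)+\sum_ih_i+\tau^*+\gamma_1+c,\qquad c=c_1+c_2+c_3 .
\end{equation}
On a fixed small ball around $p_i$ we have $u_3=\Gamma_\kappa*h_i+\Phi_i$, where
\[
\Phi_i=\big(u_2-m\Gamma_\kappa(\cdot-p_i)\big)+\Gamma_\kappa*\tau^*+\sum_{j\ne i}\Gamma_\kappa*(h_j-m\delta_{p_j})+w_3 .
\]
The function $\Phi_i$ is bounded in $C^{1,1/4}$ there, uniformly in $\Lambda$ and on $\mathcal C$. Define
\[
\tilde\varphi_i(\xi)=\frac1\Lambda(\Phi_i+K*h_i)(p_i+r\xi),\qquad \tilde b_i=b_i-\frac{\int h_i\nabla\Phi_i}{\int h_i}.
\]
Then $\|\tilde\varphi_i\|_{C^1(\overline\B)}\le C/\Lambda$. Moreover, uniformly on $\mathcal C$ as $\Lambda\to\infty$,
\[
\tilde b_i=b_i-\nabla\Phi_i(p_i)+O(r^{1/4})=-G(p_i)-\nabla(\Gamma_\kappa*\tau^*)(p_i)+o(1).
\]
By \eqref{hold}, for large $\Lambda$ the map $(\varphi_i,b_i)_i\mapsto(\tilde\varphi_i,\tilde b_i)_i$ is a continuous compact map of $\mathcal C$ into itself. Schauder's theorem gives a fixed point.

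At the fixed point, $\varphi_i$ and $W_i$ are $C^1$ and $\int h_i\nabla\Phi_i=0$. Also $\int h_i\nabla(K*h_i)=0$, since $\nabla K$ is odd. Hence $\int_\B\beta(W_i)\nabla\varphi_i=0$. Now differentiate \eqref{inner} and integrate against $\beta(W_i)$. The left side gives zero, because it is the integral of the gradient of a function compactly supported in $\B$. The convolution term gives zero, because $\nabla\Gamma$ is odd. We are left with $q_i\int_\B\beta(W_i)=0$, so $q_i=0$. Therefore
\[
u_3(p_i+r\xi)=\Lambda\big(\Gamma*(\one_\B\beta(W_i))+\varphi_i\big)(\xi)=\Lambda W_i(\xi)\qquad\text{for }\xi\in\B,
\]
that is, $h_i=(f^*-f)(u_3)$ in $p_i+r\B$.

Outside these balls, $u_3\le\sum_i\Gamma*h_i+O(1)$ as $\Lambda\to\infty$. The term with the nearest $p_i$ is less than $\Lambda/2$ by Lemma \ref{core}, and the other terms are $O(1)$. So $u_3<3\Lambda/4$ there, and $f^*(u_3)=f(u_3)$. Thus \eqref{u3} becomes
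\begin{equation}\label{u3bis}
-\Delta u_3=f^*(u_3)+\tau^*+\gamma_1+c\qquad\text{in }D.
\end{equation}

\emph{Step 5. Gluing and estimates.}
Put $w=w_1+w_2+w_3$ and $\mu_3=\tau^*+\sum_ih_i\ge0$. Then
\[
u_3-u=\psi_{\mu_3-\mu_1}+w\in X,\qquad \mu_3-\mu_1=\nu_2+\nu_3 .
\]
Define $u^*=u+\zeta(u_3-u)$. We first require $\|w\|_X+\|c\|_\infty$ to be small, below a threshold independent of $\eta$. Once $\eta$, $Q$ and $\chi$ are fixed, we also require $\mu_3-\mu_1$ to be weakly$^*$ close to $0$. Steps 1--4 allow both.

Let $\gamma^*=-\Delta u^*-f^*(u^*)-\tau^*$. In $\Omega\cap B_{5R_1}$, \eqref{u3bis} gives $\gamma^*=\gamma_1$, which is nonnegative and vanishes in $B_{2R}$. Outside $B_{5R_1}$ we have $u^*=\bar u+\zeta w$ and, for large $\Lambda$, $f^*(u^*)=f(u^*)$. There
\[
\gamma^*=\bar g+\zeta c+\zeta\big(f(u+w)-f(u)\big)-\big(f(u+\zeta w)-f(u)\big)-2\nabla\zeta\cdot\nabla w-w\Delta\zeta .
\]
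The error terms vanish outside $B_{7R_1}$ and are $O(\|w\|_{C^1}+\|c\|_\infty)$. Since $\bar g$ has a positive minimum on $\overline\Omega\cap(\overline{B_{7R_1}}\setminus B_{5R_1})$, we get $0\le\gamma^*\in L^\infty_{loc}(\overline\Omega)$.

Property $(iii)$ holds because $\psi_{\mu_3-\mu_1}$ is small in $L^2(D)$ and vanishes in $B_{R/8}$. Also $u^*(P)=u(P)$.

It remains to prove the lower bound in $(ii)$. On a fixed ball around $P$ we have $-\Delta w=f(u+w)-f(u)$, and the right side is small in $C^1$. By interior Schauder estimates, $w$ is small in $C^2$ on a smaller ball. Recall that $w(P)=0$ and $\nabla w(P)=0$. Also $|w|\le\|\nabla w\|_\infty\,d(x)$ in $D$. Hypothesis $(a)$ therefore gives $\zeta|w|\le\varepsilon\bar u/2$.

Next let $\Gamma^l=\min\{\Gamma,l\}$. Since $\mu_3\ge0$,
\[
\Gamma_\kappa*(\mu_3-\mu_1)\ge(\Gamma^l+K)*(\mu_3-\mu_1)-(\Gamma-\Gamma^l)*\mu_1 .
\]
The last term is uniformly small for large $l$, because $\mu_1$ is a bounded function. For fixed $l$ the kernel $\Gamma^l+K$ is continuous, so the first term on the right is uniformly small on $\operatorname{supp}\chi$ when $\mu_3-\mu_1$ is close to $0$. As $\bar u$ has a positive minimum on $\operatorname{supp}\chi$, we obtain $\psi_{\mu_3-\mu_1}\ge-\varepsilon\bar u/2$.

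Hence $u^*\ge u-\varepsilon\bar u\ge\varepsilon\bar u$. This proves $(ii)$ and shows that $(f^*,u^*)$ is $2R$-admissible.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Choose $R_0>0$ with $\bar g=0$ in $\Omega\cap B_{R_0}$. Then $(f_0,u^0):=(f_0,\bar u)$ is $R_0$-admissible, with $\tau=0$ and $\gamma=\bar g$. Apply Proposition \ref{step} repeatedly, using $2^{-k-1}\varepsilon$ and $L=M+k$ at stage $k=0,1,\dots$ This gives $2^kR_0$-admissible pairs $(f_k,u^k)$.

On each bounded interval $f_k$ is eventually independent of $k$. Its limit $f$ is therefore smooth and satisfies $(i)$. By $(iii)$ of the proposition, $u^k$ converges locally uniformly in $\overline\Omega$ to a function $u$. Summing the estimates of the proposition shows that $u$ satisfies $(ii)$.

On any bounded subset of $\Omega$ the functions $u^k$ are uniformly bounded, so for large $k$ they solve $-\Delta u^k=f_k(u^k)=f(u^k)$ there. Hence $u$ solves \eqref{P} in the sense of distributions and is continuous up to the boundary. Elliptic regularity gives $u\in C^\infty(\overline\Omega)$.
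\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{S4}

As noted, we may take $N=3$. Being one-dimensional, being monotone in $y$, and being symmetric about $\{y=H/2\}$ are all preserved under $L^1_{loc}$ limits. So if $\bar u$ lacks one of these properties, then so does the solution given by Theorem \ref{main} for small $\varepsilon$. It remains to choose $\bar u$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f_0(t)=t-1$, $P=(0,0,10)$ and $\alpha\in\{1,1/2\}$. Set
\[
V_1=\mathrm e^{-y},\qquad V_2=\alpha\,\frac{\sin|x-P|}{|x-P|}.
\]
Take a smooth convex function $\Psi$ with $\Psi(s)=1$ for $s\le1/2$ and $\Psi(s)=s$ for $s\ge2$. Then $\Psi'\ge0$ and $\Psi-s\Psi'\ge0$. Define $V=V_1\Psi(V_2/V_1)$ in $B_\pi$, and $V=V_1$ elsewhere. This function is smooth, since $V_2=0$ on $\partial B_\pi$.

The map $(V_1,V_2)\mapsto V_1\Psi(V_2/V_1)$ is convex and homogeneous of degree one, and $\Delta V_2+V_2=0$. So in $B_\pi$, with $s=V_2/V_1$,
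\[
\Delta V+V\ge(\Psi-s\Psi')(\Delta V_1+V_1)+\Psi'\,(\Delta V_2+V_2)\ge0 .
\]
Let $\bar u=1-V$. Then $\bar g=\Delta V+V\ge0$. It vanishes near $P$, where $V=V_2$, and it equals $2\mathrm e^{-y}$ outside $B_\pi$. This is $(b)$.

In $B_\pi$ we have $V\le\max\{2\mathrm e^{-6},V_2\}$. Near $P$,
\[
\bar u=1-\alpha+\tfrac\alpha6|x-P|^2+O(|x-P|^4).
\]
Outside $B_\pi$, $\bar u=1-\mathrm e^{-y}$. So $(a)$ holds. Since $\bar u$ has a strict local minimum at $P$, it is neither monotone in $y$ nor one-dimensional.

Theorem \ref{main} gives a convex $f$ and a solution $u$ that is positive in $\R^3_+\setminus\{P\}$, with $u(P)=1-\alpha$. The two values of $\alpha$ give the two assertions.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Extend $f_0$ smoothly so that $f_0=0$ on $[M+1,\infty)$. If $f_0\equiv0$, use the zero extension. Put $\phi=C(1-\mathrm e^{-y})$ in the half-space and $\phi=Cy(H-y)$ in the strip, so that $\phi''<0$. Take $C$ so large that
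\[
M_1:=\sup\phi>M+1,\qquad -\phi''>\sup|f_0|\quad\text{on }\{\phi\le M+1\}.
\]
Choose $P\in\Omega$, off the middle plane in the case of the strip. Let $\mathcal G$ be the Green function of $-\Delta$ in $\Omega$ with pole $P$. Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(t)=t$ for $t\le M_1+1$ and $\Theta$ constant on $[M_1+2,\infty)$. For $\delta>0$ set
\[
V=\phi+\delta\mathcal G,\qquad \bar u=\Theta(V).
\]
Then $\bar u$ is smooth, bounded, superharmonic and constant near $P$. Since $\bar u\ge\phi$, condition $(a)$ holds.

The set $\{V\ge M_1+1\}$ is bounded. On it $f_0(\bar u)=0$, so $\bar g\ge0$ there and $\bar g=0$ near $P$. Elsewhere $\bar g=-\phi''-f_0(V)>0$ by the choice of $C$. Thus $(b)$ holds.

We have $\bar u(P)\ge M_1+1$. In the half-space, $\bar u\to M_1$ along the vertical half-line above $P$, so $\bar u$ is not monotone in $y$. In the strip, let $P'$ be the reflection of $P$ in the middle plane, and take $\delta$ with $\delta\mathcal G(P')<1$. Then $\bar u(P')<\bar u(P)$, so $\bar u$ is not symmetric.

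Theorem \ref{main} now gives the required $f$ and a positive solution $u$. When $f_0\equiv0$, the function $f=f-f_0$ is nonnegative and convex.
\end{proof}

\end{document}
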